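\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\QGM}{QGM}
\DeclareMathOperator{\RQGM}{RQGM}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\title{3d quantum trace map for $\mathrm{SL}_n$}
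\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 2$, we construct a homomorphism from the $\SL_n$ skein module of an ideally triangulated 3-manifold to a quantization of its $\PGL_n$ gluing equations.
This extends the 3d quantum trace maps of Panitch--Park and Garoufalidis--Yu from $n=2$ to all ranks.
The map recovers trace functions at $q=1$, and it remains nonzero at generic $q$ when the triangulation has a strict angle structure.
We also disprove the conjecture that the map for $n=2$ is injective, using geometric triangulations of once-punctured torus bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper compares, for every $n\geq2$, two quantizations of the $\SL_n(\C)$ character variety of an oriented 3-manifold $Y$ with an ideal triangulation $\cT$.

One of them is topological.
The \emph{skein module} $\Sk_n(Y)$ \cite{Sik,LS} is spanned by framed $n$-valent webs in $Y$, subject to local relations coming from $U_q(\mathfrak{sl}_n)$.
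For $n=2$ it is the Kauffman bracket skein module, with $A=q^{1/2}$.

The other is combinatorial.
Framed $\PGL_n$ local systems on $Y$ are described by the gluing equations of \cite{GGZ,DGaG}, in which each tetrahedron carries $\binom{n+1}{3}$ triples of shape parameters.
Making these parameters $q$-commute gives the \emph{quantum gluing module} $\QGM^n_\cT(Y)$.
Traces in $\SL_n$ involve $n$-th roots, and adjoining them gives the \emph{root quantum gluing module} $\RQGM^n_\cT(Y)$; see Definition \ref{defn:qgm}.

For surfaces, the two quantizations are related by the quantum trace of Bonahon and Wong \cite{BW} when $n=2$, and by that of L\^e and Yu \cite{LY} for all $n$.
For 3-manifolds, a quantum trace with $n=2$ was conjectured in \cite{AGLR} and constructed by Panitch and Park \cite{PP1} and by Garoufalidis and Yu \cite{GY1}.
Further constructions were given in \cite{PP2} and by Chen and Kricker \cite{CK}, who also related the first two.
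The extension to $\SL_n$ is proposed in \cite{PP1,GY1,PP2}, and to our knowledge it has not been carried out for any $n>2$.
We carry it out for all $n$ and all ideal triangulations.
The ground ring is $R:=\Z[e^{\pi i/2n}][q^{\pm1/2n^2}]$.

\begin{thm}[3d quantum trace map for $\SL_n$; see Theorem \ref{thm:trace} and Propositions \ref{prop:classical}--\ref{prop:index}]\label{thm:main}
For every $n\geq 2$ there is a canonical $R$-module homomorphism
\[
\Tr_\cT:\Sk_n(Y)\rightarrow\RQGM^n_\cT(Y),\qquad \Tr_\cT(\emptyset)=1,
\]
with the following properties.
\begin{enumerate}
\item At $q=1$, it takes a framed knot to the trace of its holonomy, up to a root of unity.
\item It takes every web that is trivial in $H_1(Y;\Z/n)$ into the image of $\QGM^n_\cT(Y)$.
\item If $\cT$ has a strict angle structure, then $\Tr_\cT(\emptyset)$ is not $R$-torsion.
\end{enumerate}
\end{thm}

For $n=2$, the existence statement gives the main theorem of \cite{PP1}; see Remark \ref{rmk:n=2}.
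Part (3) comes from an $\SL_n$ version of the 3d index with web insertions.
For $n=2$, analogs of (2) and (3) are in \cite{GY2}.

It was conjectured in \cite[\S7]{PP1} that the 3d quantum trace is injective, as it is for $\SL_2$ on surfaces.
This is false even for geometric triangulations.

\begin{thm}[Detailed version in Theorem \ref{thm:kernel}]\label{thm:main2}
Let $n=2$.
For all but finitely many values of the trace of the monodromy, the canonical triangulation of a hyperbolic once-punctured torus bundle has a non-injective quantum trace.
This holds both for $\Tr_\cT$ and for the map of \cite{PP1}.
For the two-tetrahedron triangulation of the figure-8 sister, the kernel contains a non-torsion element.
\end{thm}

Our construction takes two inputs from the literature: the stated skein modules of L\^e and Sikora \cite{LS}, and the quantum trace of a triangle from \cite{LY}.
From \cite{PP1} we borrow the use of half twists and the idea of checking invariance one vertex cone at a time.
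We first define the trace on a thickening of the 2-skeleton of $\cT$, which needs no three-term relation.
The main step, Theorem \ref{thm:vertex}, then shows that the three-term and gluing relations allow a strand to cross a vertex cone.
It is proved by sweeping through a tetrahedron one octahedron at a time.
This follows the dictionary between octahedra and cluster mutations in \cite{DGaG}, and it is a 3d counterpart of the mutation invariance of quantum path sums in \cite{SS,KW}.
The underlying combinatorics is a case of the octahedron recurrence of \cite{KTW}.

\subsection*{Organization of this paper}
Section \ref{sec:classical} recalls the gluing equations and the classical state sum.
In Section \ref{sec:skein} we split the thickened 2-skeleton into pieces and evaluate webs on them.
Section \ref{sec:tet} proves the identity needed in a single tetrahedron.
Theorem \ref{thm:main} is proved in Section \ref{sec:trace}, and Theorem \ref{thm:main2} in Section \ref{sec:examples}.
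Section \ref{sec:future} lists what remains open.

\section{Classical story}\label{sec:classical}

Throughout, $Y$ is obtained from finitely many ideal tetrahedra by gluing all their faces in pairs.
Label the vertices of each tetrahedron by $0,1,2,3$ so that the face $(a,b,c)$ is counterclockwise, seen from inside, exactly when $(a,b,c,d)$ is an even permutation.

\subsection{Gluing equations}
The \emph{lattice points} of a tetrahedron $T$ are the vectors $t=(t_0,t_1,t_2,t_3)\in\Z_{\geq0}^4$ with sum $n$.
Its vertices are the points $ne_a$, and we call the other lattice points \emph{bare points}.
A \emph{point} of $\cT$ is an equivalence class of bare points under the face gluings.
Functions on lattice points will always be regarded as functions on bare points; values at vertices are discarded.
We write $\one_K$ for the indicator function of a set $K$, and $\ell_a(t):=t_a/n$.

Each $s\in\Z_{\geq0}^4$ with sum $n-2$ gives an \emph{octahedron}, with six points $s_{ab}:=s+e_a+e_b$, $a\neq b$.
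It carries three shape parameters:
\[
Z_s\text{ at }s_{01},s_{23},\qquad Z_s'\text{ at }s_{02},s_{13},\qquad Z_s''\text{ at }s_{03},s_{12}.
\]
Let $X_t$ be the product of the shape parameters at a bare point $t$.
It has $1$, $3$ or $6$ factors, according as $t$ lies on an edge, inside a face, or inside $T$.
The gluing equations \cite{GGZ,DGaG} are
\begin{equation}\label{eq:gluing}
Z_sZ_s'Z_s''=-1,\qquad Z_s''^{-1}+Z_s=1,\qquad \prod_{t\in p}X_t=1\quad\text{for each point $p$ of $\cT$}.
\end{equation}

For a function $k$ on the bare points of $T$, the exponents of $Z_s,Z'_s,Z''_s$ in $\prod_tX_t^{k(t)}$ form the vector
\[
k^s:=\big(k(s_{01})+k(s_{23}),\;k(s_{02})+k(s_{13}),\;k(s_{03})+k(s_{12})\big).
\]
Let $\omega$ be the skew form on $\Q^3$ with $\omega(e_1,e_2)=\omega(e_2,e_3)=\omega(e_3,e_1)=1$.
Its kernel is spanned by $(1,1,1)$.
Put $\langle k,l\rangle_T:=\sum_s\omega(k^s,l^s)$.

An oriented face $f$ has its own form.
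If its vertices are $a,b,c$ in counterclockwise order, orient the unit segments between its bare points in the directions $e_b-e_a$, $e_c-e_b$, $e_a-e_c$.
Then
\[
\langle k,l\rangle_f:=\sum_{t\to t'}w_{tt'}\big(k(t)l(t')-k(t')l(t)\big),
\]
where $w_{tt'}=\frac12$ for segments on a side of $f$, and $w_{tt'}=1$ otherwise.
Reversing the orientation of $f$ changes the sign of this form.

\begin{lem}\label{lem:stokes}
With the faces oriented as seen from inside $T$, we have $\langle k,l\rangle_T=\sum_{f\subset T}\langle k,l\rangle_f$.
\end{lem}
\begin{proof}
The octahedron $s$ contributes an arrow $s_{ab}\to s_{ac}$ for each even permutation $(a,b,c,d)$.
So the segment $t\to t+e_c-e_b$ has total coefficient $[t_a>0]-[t_d>0]$ in $\langle\,,\rangle_T$.
This vanishes unless the segment lies in exactly one face, and in that case it agrees with the coefficient in the form of that face.
On an edge of $T$, the half arrows of the two adjacent faces cancel.
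\end{proof}

\subsection{State sums}\label{subsec:statesum}
Consider a face with vertices $a,b,c$, in either cyclic order.
For $1\leq i,j\leq n$, let $\cU(a;b,c)_{ij}$ be the collection of sets $K$ of its lattice points such that
\begin{itemize}
\item $K$ is closed under the moves $t\mapsto t+e_a-e_b$ and $t\mapsto t+e_b-e_c$ within the face;
\item $K$ contains exactly $i$ points of the side $ab$ and exactly $j$ points of the side $ac$.
\end{itemize}
Such a set contains the vertex $a$ and no other vertex.
Put $\kappa_K:=\one_K-\ell_a$.

Given coordinates $x_t\in\C^\times$ on the bare points of the face, the \emph{corner matrix} has entries
\[
\sum_{K\in\cU(a;b,c)_{ij}}\;\prod_tx_t^{\pm\kappa_K(t)},
\]
with the sign $+$ if $(a,b,c)$ is counterclockwise.
It is triangular, and it is the Fock--Goncharov transport matrix from $ab$ to $ac$ \cite[\S9]{FG}.
This matrix is usually written as a sum over paths in a planar network; $K$ is the set of lattice points that a path cuts off.

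A solution $z$ of \eqref{eq:gluing} determines four flags in each tetrahedron $T$, whose Fock--Goncharov coordinates on $\partial T$ are the numbers $-X_t$.
These configurations glue along the faces to a $\PGL_n(\C)$ local system $\mathcal L_z$ on $Y$ \cite{GGZ,DGaG}.

\section{Stated skein modules of 3-manifolds}\label{sec:skein}

Put $\nu^r:=e^{\pi ir}q^r\in R$ for $r\in\frac1{2n}\Z$, so that $\nu=-q$.
For $1\leq i\leq n$, put
\[
\bar i:=n+1-i,\qquad \rho_i:=\tfrac{n+1}2-i.
\]
The \emph{quantum torus} of a lattice with a skew form has basis $x^k$ and product $x^kx^l=q^{\langle k,l\rangle}x^{k+l}$.
Brackets denote Weyl ordering: $[x^kx^l\cdots]:=x^{k+l+\cdots}$.

\subsection{Stated webs}
We use the skein relations of \cite{LS}, in which a positive full twist is $(-1)^{n-1}q^{n-1/n}$ and the unknot is $(-1)^{n-1}[n]_q$.
A \emph{marking} of a 3-manifold $M$ is an oriented arc in $\partial M$, and we call its direction \emph{up}.
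A stated web may end on the markings.
Each endpoint carries a state in $\{1,\dots,n\}$ and is framed along the marking.
We again write $\Sk_n(M)$ for the resulting stated skein module.

In \cite{LS}, the framing at an endpoint points up.
As in \cite{PP1}, we also let it point down.
Such a web stands for $\eta^{\mp1}$ times the web with a half twist of sign $\pm$ inserted at that endpoint, where
\[
\eta:=q^{\frac{n-1}{2n}}\nu^{\frac{n-1}2}.
\]
The two choices agree because $\eta^2$ is the value of a full twist.
A piece of a web is \emph{flat} if it lies, together with its framing, in a disk whose boundary contains the relevant markings.

We need the following results of \cite{LS}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:split} Cut $M$ along a properly embedded disk containing one oriented arc, whose two copies become markings.
Summing over equal states on the two copies defines a linear map of stated skein modules.
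\item\label{S:mono} The skein module of a ball with one marking is $R$, generated by the empty web.
\item\label{S:flat} A flat arc joining two consecutive endpoints on a marking, with lower state $i$ and upper state $j$, equals $\delta_{j,\bar i}\,\nu^{\rho_i}$.
A flat strand running beside a marking equals $\sum_i\nu^{\rho_i}$ times that strand cut and attached to the marking, with lower state $i$ and upper state $\bar i$.
\item\label{S:rev} Reversing a marking and replacing each state $i$ on it by $\bar i$, without moving the web, is an isomorphism of skein modules.
\end{enumerate}
The constants of \cite{LS} are $c_i=\eta\nu^{\rho_i}$, and $\eta$ accounts for the half twist between their diagrams and the flat ones in \ref{S:flat}.
The map in \ref{S:rev} is the half-twist automorphism \cite[Prop.~4.11]{LS}, composed with a rotation of the marking through $\pi$ and with the grading automorphism $\nu^{\sum\rho_i}$.
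No further constant occurs, since \ref{S:flat} is invariant under reversal.

Each of our markings will be transverse to a face $f$ at the midpoint of one of its sides $e$.
The lattice points divide $e$ into $n$ unit segments.
We regard the state $i$ as selecting the $i$-th segment, counted from the left as one travels along the oriented strand with one's head up.
The \emph{weight} of the endpoint is the function on the lattice points of $e$ given by
\[
\mu:=\one_{\{\text{points to the left of the segment}\}}-\ell_{\text{left end of $e$}}.
\]
Writing $|\mu|$ for the sum of the values of a function on an edge, we have $|\mu|=-\rho_i$.
The total weight on a marking is the usual weight grading, so the skein relations preserve it.
The reversal \ref{S:rev} preserves the selected segments and negates the weights.
We therefore regard states as segments, and orient the markings as convenient.

\subsection{Faces}
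Give a face $f$ a coorientation, and orient $f$ as seen from above.
The \emph{slab} $f\times(-1,1)$ has one vertical marking on each side.
Its skein module is an algebra, with $\alpha\beta$ given by stacking $\alpha$ above $\beta$, and this algebra is generated by stated, vertically framed corner arcs \cite{LS}.
A corner arc framed downward equals the same arc framed upward, since they differ by opposite half twists at the two ends.

Let $\cX(f)$ be the quantum torus of the $\frac1n\Z$-valued functions on the bare points of $f$, with the form $\langle\,,\rangle_f$.

\begin{thm}[{\cite[Thm.~10.5]{LY}}]\label{thm:LY}
There is an algebra homomorphism $\tr_f:\Sk_n(f\times(-1,1))\to\cX(f)$ with the following values.
The corner arc going around $a$ from the $i$-th segment of $ab$ to the $j$-th segment of $ac$, both counted from $a$, is sent to
\[
\sum_{K\in\cU(a;b,c)_{ij}}x^{\pm\kappa_K},
\]
where the sign is $+$ if $a$ lies to the left of the arc and $-$ otherwise.
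\end{thm}

Here $x^{\one_t/n}$ is the generator attached to $t$ in \cite{LY}, and their paths are recorded by the sets $K$.
If $x^m$ occurs in $\tr_f(\alpha)$, then $m$ restricts on each side to the total weight of $\alpha$ there.
Indeed, this holds for the generators.

\subsection{Edges}
Around an edge $e$ of valence $r$, take the cylinder $B_e:=D^2\times e$.
It has $r$ markings, placed along the circle $\partial D^2\times\{\text{midpoint}\}$, one for each incident face.
They are separated by $r$ \emph{corners}, which correspond to the tetrahedron edges glued to $e$.
Choose one \emph{base corner}.
Put $\theta_c=1$ if $c$ is the base corner, and $\theta_c=0$ otherwise.

Orient the markings coherently around the circle, and join them across all corners except the base corner.
This leaves a ball with one marking, so \ref{S:mono} gives a linear map
\[
\ev_e:\Sk_n(B_e)\to R.
\]
By \ref{S:rev}, it does not depend on the orientation of the circle.

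\begin{lem}\label{lem:edge}
The value $\ev_e(\alpha)$ vanishes unless the weights of $\alpha$, taken with coherent orientations, sum to zero.
Now let $c$ be a corner, and measure weights next to $c$ with up pointing toward $c$ on both sides.
\begin{enumerate}
\item Adding a flat arc around $c$, nearer to $c$ than the rest of the web and with weights $\mu,\mu'$, multiplies $\ev_e$ by $\delta_{\mu,\mu'}\,\nu^{(2\theta_c-1)|\mu|}$.
\item Sliding an endpoint flatly across $c$, keeping its segment, so that it arrives with weight $\mu$, multiplies $\ev_e$ by $\nu^{2\theta_c|\mu|}$.
\end{enumerate}
\end{lem}
\begin{proof}
The first statement follows from \ref{S:mono}, since the empty web has weight zero.
If $c$ is not the base corner, then (1) is \ref{S:flat} and (2) is an isotopy.

Let $c$ be the base corner.
The arc in (1) joins the lowest and highest points of the long marking.
By \ref{S:mono}, we may first replace the rest of the web by its value.
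We then apply \ref{S:flat}.
At the lower end, the long marking points away from $c$, so the factor is $\nu^{|\mu|}$.

In (2), orient the circle so that the endpoint, with state $i$, moves from the top of the long marking to the bottom.
It arrives with $|\mu|=\rho_i$.
Cut the moved strand near the top by \ref{S:flat}.
This gives $\sum_m\nu^{\rho_m}$ times the original web with state $m$, together with a flat arc around $c$ having lower state $i$ and upper state $\bar m$.
That arc contributes $\delta_{m,i}\nu^{\rho_i}$, so the total factor is $\nu^{2\rho_i}$.
\end{proof}

\subsection{Splitting map}
A \emph{vertex cone} is a ray from the barycenter of a tetrahedron to one of its ideal vertices.
The complement $N\subset Y$ of a neighborhood of all the vertex cones is a thickening of the 2-skeleton.
It is the union of the slabs and the cylinders, glued along disks that contain one marking each.
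Applying \ref{S:split} to these disks, and then the maps $\tr_f$ and $\ev_e$, we obtain
\[
\Phi:\Sk_n(N)\rightarrow W:=\bigotimes_f\cX(f).
\]

\section{A structure theorem for the tetrahedron}\label{sec:tet}

\subsection{Quantized shape parameters}
Fix a tetrahedron $T$.
For each octahedron $s$, take the quantum torus of $(\Z^3,\omega)$, with monomials $Z_s^u$ and generators $Z_s,Z_s',Z_s''$.
Thus $Z_sZ_s'=q^2Z_s'Z_s$, and cyclically.
We enlarge the tensor product of these tori by monomials $X^k$, one for each $\frac1n\Z$-valued function $k$ on the bare points of $T$.
The skew form on the enlarged lattice is pulled back along $k\mapsto(k^s)_s$.

\begin{defn}
The algebra $\cO_T$ is the quotient of the enlarged torus by the central relations
\begin{equation}\label{eq:central}
[Z_sZ_s'Z_s'']=\nu,\qquad
X^k=\prod_sZ_s^{k^s}\ \ \text{for integral $k$},\qquad
X^{\ell_a}=\nu^{\sum_s(2s_a+1)/n}.
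\end{equation}
\end{defn}

The last relation is the natural one, because $\ell_a^s=\frac{2s_a+1}{n}(1,1,1)$.
So $\cO_T$ is obtained by adjoining an $n$-th root of each $X_t$.
Put $P_s:=Z_s''^{-1}+Z_s-1$.
Since
\[
P_sZ_s^{-1}=-(Z_s^{-1}+Z_s'-1),
\]
the right ideal generated by $P_s$ is invariant under cyclic permutations of $Z_s,Z_s',Z_s''$.
In particular, it is unchanged by even relabelings of the vertices.

\subsection{The vertex identity}
Let $\mathcal B_T:=\bigotimes_{f\subset T}\cX(f)$, with the faces oriented from inside $T$.
For a function $k$ on $T$, write $x_f^k$ for the monomial of its restriction to $f$, and $x^k:=\prod_fx_f^k$.
Each edge $ab$ of $T$ is a corner of a cylinder, so it has a number $\theta_{ab}$.
Define
\[
d(k):=\sum_td_t\,k(t),\qquad
d_t:=\begin{cases}2\theta_{ab}&\text{if $t$ is on the edge $ab$},\\1&\text{if $t$ is inside a face},\\2&\text{if $t$ is inside $T$}.\end{cases}
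\]
In $\mathcal A_T:=\cO_T\otimes\mathcal B_T^{\mathrm{op}}$, put
\[
G^k:=\nu^{-d(k)}X^k\otimes x^{-k},\qquad G_t:=G^{\one_t}.
\]
By Lemma \ref{lem:stokes}, these elements commute with each other.
We write $\equiv$ for congruence modulo
\[
\mathcal J_T:=\sum_sP_s\,\mathcal A_T+\sum_k\mathcal A_T\,(G^k-1).
\]

\begin{thm}\label{thm:vertex}
For all $1\leq i,j\leq n$,
\begin{equation}\label{eq:vertex}
\sum_{K\in\cU(0;1,3)_{ij}}x_{013}^{-\kappa_K}
\;\equiv\;
\sum_{m=1}^n\nu^{-2\theta_{01}\rho_i-2\theta_{03}\rho_j+(1-2\theta_{02})\rho_m}
\sum_{\substack{K\in\cU(0;1,2)_{im}\\K'\in\cU(0;2,3)_{mj}}}x_{012}^{\kappa_K}\,x_{023}^{\kappa_{K'}}.
\end{equation}
\end{thm}

\begin{proof}
We interpolate between the two sides by a sequence of sums $F_I$.

\emph{Step 1: intermediate surfaces.}
Call a lattice point $u$ \emph{lower} if $u_0u_2=0$, and \emph{upper} if $u_1u_3=0$.
The lower faces are $013$ and $123$, and the upper faces are $012$ and $023$.
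The points that are both lower and upper form the \emph{rim}, which consists of the edges $01,12,23,03$.

Put $h(u):=u_0+u_2$.
If $u$ is not upper, then $u=s_{13}$ for a unique octahedron $s$.
We say that $s$ is \emph{above} $u$, and we have $h(s)=h(u)$.
If $u$ is not lower, then $u=s_{02}$ for a unique octahedron \emph{below} $u$, which has $h(s)=h(u)-2$.
Every other octahedron containing $u$ has $h(s)=h(u)-1$.

List the octahedra in an order with $h$ nondecreasing, and let $I$ be an initial segment of the list.
Call $u$ \emph{past} if there is an octahedron above it and that octahedron is in $I$.
Call $u$ \emph{future} if there is an octahedron below it and that octahedron is not in $I$.
All octahedra at a past point are in $I$, and none at a future point is.
Let $S_I$ be the set of lattice points that are neither past nor future.
It always contains the rim.
It is the union of the lower faces when $I$ is empty, and of the upper faces when $I$ contains all the octahedra.

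\emph{Step 2: the sums $F_I$.}
Let $K$ be a set of lattice points containing the vertex $0$ and no other vertex, and put $\kappa:=\one_K-\ell_0$.
Define
\[
E_I(K):=\nu^{(1-2\theta_{13})\#(K\cap 13)}
\Big(\prod_{s\in I}\nu^{-\one_K(s_{02})-\one_K(s_{13})}Z_s^{(\one_K)^s}\Big)\otimes x_{013}^{-\kappa}\,x_{123}^{-\kappa},
\]
where $K\cap13$ is the part of $K$ on the edge $13$.
This element does not depend on which future points belong to $K$.

Let $t$ be past.
The monomial $G^\kappa$ differs from $E_I(K)$ only by a scalar, by octahedra outside $I$, and by the upper faces.
The element $G_t$ involves none of these octahedra or faces.
As $G_t$ commutes with $G^\kappa$, it commutes with $E_I(K)$.
Adding $t$ to $K$ changes the power of $\nu$ by $-2$ if $t$ is inside $T$, by $-1$ if $t$ is inside a lower face, and by $-2\theta_{13}$ if $t$ is on the edge $13$.
In each case the change is $-d_t$.
Hence, for $t\notin K$,
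\[
E_I(K\cup\{t\})=E_I(K)\,G_t\equiv E_I(K).
\]
So the class of $E_I(K)$ depends only on $K\cap S_I$.

Order the lattice points by dominance: $u\geq u'$ if each of $u_0$, $u_0+u_1$, $u_0+u_1+u_2$ is at least the corresponding sum for $u'$.
An \emph{up-set} of $S_I$ is a subset that is closed upward in the induced order.
On a face with vertices $a<b<c$, the up-sets are the sets closed under the two moves of Section \ref{subsec:statesum}.
Put
\[
F_I:=\sum_KE_I(K),
\]
where $K$ runs over the up-sets of $S_I$ whose intersection with the rim consists of the first $i$ points of $01$ and the first $j$ points of $03$.

\emph{Step 3: the two ends.}
The vertex $1$ is not in $K$, and it dominates the face $123$.
So $K$ misses that face.
No point of $123$ dominates a point outside $123$, so $F_\emptyset$ is the left side of \eqref{eq:vertex}.

Now let $I$ contain all the octahedra.
Suppose $u$ in $012$ and $u'$ in $023$ are comparable.
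If $u\leq u'$, then $u'$ lies on the edge $02$.
If $u\geq u'$, then $u\geq(u_0,0,n-u_0,0)\geq u'$.
So an up-set of $S_I$ is the same as a pair of up-sets of the two upper faces that agree on $02$.

Since $\ell_0(s_{02})+\ell_0(s_{13})=(2s_0+1)/n$, the relations \eqref{eq:central} give
\[
\prod_s\nu^{-\one_K(s_{02})-\one_K(s_{13})}Z_s^{(\one_K)^s}=\nu^{-\sum_s(\kappa(s_{02})+\kappa(s_{13}))}X^\kappa.
\]
A point occurs once in the last sum if it is not lower, and once more if it is not upper.
Also, $\kappa$ vanishes on the edges $12$ and $23$.
Comparing with the numbers $d_t$, we get
\[
E_I(K)=\nu^{\,2\theta_{01}|\kappa_{01}|+2\theta_{03}|\kappa_{03}|+(2\theta_{02}-1)|\kappa_{02}|}\;x_{012}^\kappa\,x_{023}^\kappa\,G^\kappa,
\]
where $\kappa_{ab}$ is the restriction of $\kappa$ to the edge $ab$.
If $K$ has $m$ points on $02$, then the three edge sums are $-\rho_i$, $-\rho_j$ and $-\rho_m$.
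Thus $F_I$ is congruent to the right side of \eqref{eq:vertex}.

It remains to show that $F_I\equiv F_J$ for $J=I\cup\{s\}$, where $s$ is the next octahedron in the list.

\emph{Step 4: the change of up-sets is local.}
The set $S_J$ is obtained from $S_I$ by replacing $t:=s_{13}$ with $t':=s_{02}$.
The other four points of $s$ lie in $S':=S_I\cap S_J$.
Write $p=(p_1,p_2,p_3)$ for the first three partial sums of $u-s$, so that
\[
u-s=(p_1,\;p_2-p_1,\;p_3-p_2,\;2-p_3),\qquad h(u)-h(s)=p_1-p_2+p_3.
\]
The six points of $s$ have the following coordinates.
\[
\begin{array}{c|cccccc}
u&s_{01}&t'&s_{03}&s_{12}&t&s_{23}\\\hline
p&(1,2,2)&(1,1,2)&(1,1,1)&(0,1,2)&(0,1,1)&(0,0,1)
\end{array}
\]
A point $u\in S'$ that is not upper has $h(u)\geq h(s)$, and one that is not lower has $h(u)\leq h(s)+2$.
This gives four implications for $u\in S'$.
\begin{itemize}
\item If $u>t$, then $u\geq s_{03}$ or $u\geq s_{12}$.
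Otherwise $p_1=0$, $p_3=1$ and $p_2\geq2$, so $u$ is not upper and $h(u)<h(s)$.
\item If $u<t$, then $u\leq s_{23}$.
Otherwise $p_2=1$, $p_1\leq0$, $p_3\leq1$ and $p_1+p_3\leq0$, with the same contradiction.
\item If $u>t'$, then $u\geq s_{01}$.
Otherwise $p_2=1$, $p_1\geq1$, $p_3\geq2$ and $p_1+p_3\geq4$, so $u$ is not lower and $h(u)>h(s)+2$.
\item If $u<t'$, then $u\leq s_{03}$ or $u\leq s_{12}$.
Otherwise $p_1=1$, $p_3=2$ and $p_2\leq0$, with the same contradiction.
\end{itemize}
Therefore the ways to extend an up-set $L$ of $S'$ to $S_I$ or to $S_J$ depend only on which of $s_{01},s_{03},s_{12},s_{23}$ belong to $L$.

\emph{Step 5: comparison.}
Fix $L$, and drop the subscript $s$ from the shape parameters.
For any $K$, the element $E_J(K)$ is $E_I(K)$ times the commuting factor $\nu^{-\one_K(t)-\one_K(t')}Z^{(\one_K)^s}$.
The table lists the possible extensions and the sum of these factors over the extensions to $S_J$.
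The point $t$ is past for $J$, so in computing that sum we may choose whether it is in $K$.
We include it in the fourth row only.
\[
\begin{array}{c|c|c|l}
L\cap\{s_{01},s_{03},s_{12},s_{23}\}&t\text{ in }S_I&t'\text{ in }S_J&\text{sum of factors}\\\hline
\emptyset&\text{out}&\text{out}&1\\
\{s_{01}\}&\text{out}&\text{either}&Z+\nu^{-1}[ZZ']=Z+Z''^{-1}\\
\{s_{01},s_{03}\}\text{ or }\{s_{01},s_{12}\}&\text{out}&\text{in}&\nu^{-1}[ZZ'Z'']=1\\
\text{all four}&\text{in}&\text{in}&\nu^{-2}[ZZ'Z'']^2=1\\
\{s_{01},s_{03},s_{12}\}&\text{either}&\text{in}&\nu^{-1}[ZZ'Z''^2]=Z''
\end{array}
\]
In the first four rows the contributions to $F_I$ and $F_J$ are congruent, using $P_s$ in the second row.

In the last row, put $E:=E_I(L)$.
The contribution to $F_J$ is $Z''E$, which commutes with $G_t$ by Step 2.
The part of $G_t$ in the octahedron $s$ is $Z'$, and $Z'Z''=q^2Z''Z'$.
It follows that $EG_t=q[EG_t]$.
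Removing from $G_t$ the contribution $\nu^{-1}Z'$ of the octahedron $s$, we find
\[
E_I(L\cup\{t\})=\nu\,[Z'^{-1}EG_t]=\nu q^{-1}Z'^{-1}EG_t\equiv-Z'^{-1}E.
\]
So the contribution to $F_I$ is congruent to $(1-Z'^{-1})E$.
This is congruent to $Z''E$, by a cyclic permutation of $P_s$.
\end{proof}

\section{Quantum trace map for triangulated 3-manifolds}\label{sec:trace}

\subsection{Root quantum gluing modules and the main theorem}
Let $\cO:=\bigotimes_T\cO_T$, and let $\cO^{\mathrm{int}}$ be the tensor product of the tori of all the octahedra, modulo $[Z_sZ_s'Z_s'']=\nu$.
Let $\mathcal K$ be the group of $\frac1n\Z$-valued functions on the bare points of all the tetrahedra.
The notations $X^k$, $x^k$ and $d(k)$ extend to $k\in\mathcal K$.

\begin{defn}\label{defn:qgm}
The \emph{quantum gluing module} and the \emph{root quantum gluing module} are
\begin{align*}
\QGM^n_\cT(Y)&:=\cO^{\mathrm{int}}\Big/\Big(\sum_sP_s\,\cO^{\mathrm{int}}+\sum_p\cO^{\mathrm{int}}\,(X^{\one_p}-q^2)\Big),\\
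\RQGM^n_\cT(Y)&:=\cO\Big/\Big(\sum_sP_s\,\cO+\sum_p\cO\,(X^{\one_p/n}-\nu^{2/n})\Big),
\end{align*}
where $s$ runs over all the octahedra and $p$ over the points of $\cT$.
\end{defn}

There is a natural map $\iota:\QGM^n_\cT(Y)\to\RQGM^n_\cT(Y)$.

\begin{rmk}\label{rmk:n=2}
For $n=2$ and $q=A^2$, the first module is the quantum gluing module of \cite{PP1}.
The second has six square roots $X_t^{1/2}$ per tetrahedron, as in \cite{CK}.
After extension of scalars, it maps onto the square root module of \cite{PP1} by $X_t^{1/2}\mapsto\pm\sqrt{-1}\,\hat x_t$; see the relations in \cite[\S5.2]{PP1}.
We do not need, and do not check here, that the resulting formula agrees with that of \cite{PP1}.
\end{rmk}

The algebra $\bigotimes_T\mathcal B_T$ acts on $W$ from the left, as follows.
Each cooriented face $f$ gives two tensor factors of this algebra, one from the tetrahedron above $f$ and one from the tetrahedron below.
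In the first, $x_f^k$ acts on $\cX(f)$ by left multiplication.
In the second, it acts by right multiplication by $x_f^{-k}$.

Let $\cX$ be the quantum torus of $\mathcal K$, with the form $\sum_T\langle\,,\rangle_T$ and basis $X^k$.
It maps to $\cO$.
By Lemma \ref{lem:stokes}, it acts on $W$ by
\[
X^k\cdot w:=\nu^{d(k)}\,x^k\cdot w.
\]
This shifts exponents by $\delta k$, the family of functions on faces given by $k$ above minus $k$ below.
Let $W_0\subset W$ be the span of the monomials $x^m$ with $m\in\delta\mathcal K$.
It is a direct summand of the $\cX$-module $W$.
Finally, put $M:=\cO/\sum_sP_s\cO$.

\begin{lem}\label{lem:tensor}
The image of $\Phi$ lies in $W_0$, and $a\mapsto a\otimes1$ induces an isomorphism
\[
\RQGM^n_\cT(Y)\cong M\otimes_{\cX}W_0.
\]
\end{lem}
\begin{proof}
A family $m=(m_f)$ lies in $\delta\mathcal K$ exactly when, at each point on an edge, its values sum to zero with the signs given by coherent coorientations.
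This holds for the monomials of $\Phi(\alpha)$, by Lemma \ref{lem:edge} and the sentence after Theorem \ref{thm:LY}.

The element $X^k\cdot1$ is a unit multiple of $x^{\delta k}$.
The kernel $\Gamma$ of $\delta$ consists of the functions that are constant on each point of $\cT$, so it is generated by the $\one_p/n$.
For $g\in\Gamma$ we have $X^g\cdot1=\nu^{d(g)}$.
Moreover $d(\one_p)=2$ for every $p$, because each edge has one base corner and each face has two sides.
Hence $W_0\cong\cX/\sum_p\cX(X^{\one_p/n}-\nu^{2/n})$, and the lemma follows by tensoring with $M$.
\end{proof}

\begin{thm}\label{thm:trace}
The map $\alpha\mapsto1\otimes\Phi(\alpha)$ descends from $\Sk_n(N)$ to an $R$-module homomorphism
\[
\Tr_\cT:\Sk_n(Y)\rightarrow\RQGM^n_\cT(Y).
\]
It is independent of the coorientations and the base corners.
In particular, it is natural under orientation-preserving isomorphisms of triangulations.
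\end{thm}
\begin{proof}
By general position, $\Sk_n(Y)$ is the quotient of $\Sk_n(N)$ by the moves that pass one strand through one vertex cone.
After an even relabeling, the cone goes to the vertex $0$ of a tetrahedron $T$.
After an isotopy, the strand sweeps out a triangular cross-section of $T$ near this vertex, and it is framed in the plane of that cross-section.

Of the two webs related by the move, let $\alpha$ be the one whose strand has the vertex on its right, seen from inside $T$, and let $\alpha'$ be the other.
Then $\alpha$ contains a corner arc from $01$ to $03$ in the slab of $013$, nearer to $T$ than the rest of the web.
In $\alpha'$, this arc is replaced by three pieces, again nearest to $T$:
a corner arc from $01$ to $02$ in $012$, a flat arc around the corner $02$, and a corner arc from $02$ to $03$ in $023$.
The two adjoining ends in the cylinders slide flatly across the corners $01$ and $03$.

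Let $w_{ij}\in W$ be the state sum for $\alpha$ with the corner arc omitted, and with the $i$-th and $j$-th segments assigned to these two ends.
A corner arc nearest to $T$ is on top of its slab or at the bottom, according to the coorientation.
In both cases it acts on $W$ by the element of $\mathcal B_T$ given by Theorem \ref{thm:LY}, with left and right as seen from inside $T$.
By Lemma \ref{lem:edge}, the two slides contribute $\nu^{-2\theta_{01}\rho_i}$ and $\nu^{-2\theta_{03}\rho_j}$.
The flat arc, on the $m$-th segment, contributes $\nu^{(1-2\theta_{02})\rho_m}$.
These modifications take place at distinct corners and on distinct sides of slabs, so they are independent even if faces or edges of $T$ are identified in $Y$.
Therefore
\[
\Phi(\alpha)-\Phi(\alpha')=\sum_{i,j}D_{ij}\cdot w_{ij},
\]
where $D_{ij}\in\mathcal B_T$ is the left side of \eqref{eq:vertex} minus the right side.

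Now $M\otimes_RW$ is a right $\mathcal A_T$-module by $(a\otimes w)(b\otimes y):=ab\otimes y\cdot w$.
The element $1\otimes w$ is annihilated by each $P_s$, and the image of each $G^k-1$ vanishes in $M\otimes_\cX W$.
By Theorem \ref{thm:vertex}, it follows that $1\otimes D_{ij}\cdot w_{ij}=0$ in $M\otimes_\cX W$.
Since $W_0$ is a direct summand of $W$, the two webs have the same image in $M\otimes_\cX W_0$.

It remains to vary the choices.
In each case we give an isomorphism of $\cX$-modules that fixes $1\in W$ and carries one version of $\Phi$ to the other.

Reversing the coorientation of $f$ reverses the stacking order and the signs in Theorem \ref{thm:LY}.
Since corner arcs generate, $\tr_f$ changes by the anti-isomorphism $x^m\mapsto x^{-m}$.
This map intertwines the two actions.

Next, move the base corner of $e$ from $c$ to the next corner $c'$, across a face $f$ cooriented from $c$ to $c'$.
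Write $m_{f,e}$ for the restriction of an exponent $m$ to this side of $f$.
Apply the computation in Lemma \ref{lem:edge}(2) to each endpoint on this side.
It shows that the coefficient of $x^m$ in $\Phi(\alpha)$ is multiplied by $\nu^{2|m_{f,e}|}$.
At the same time, $d(k)$ increases by $2|(\delta k)_{f,e}|$.
So $x^m\mapsto\nu^{2|m_{f,e}|}x^m$ is the required isomorphism.
\end{proof}

\subsection{Classical limit and integral powers}
At $q^{1/2n^2}=1$, the module $\RQGM^n_\cT(Y)$ becomes a commutative ring.
A complex point $z$ of this ring is a solution of \eqref{eq:gluing}, together with a choice of roots.

\begin{prop}\label{prop:classical}
For a framed oriented knot $C\subset Y$, the value of $\Tr_\cT(C)$ at $z$ is, up to a root of unity, the trace of a lift to $\SL_n(\C)$ of the holonomy of $\mathcal L_z$ along $C$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:tensor}, $z$ gives a character of the commutative torus $W_0$.
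Extend it to a character $\chi$ of $W$.
Isotope $C$ to meet the slabs in corner arcs and returning arcs, and the cylinders in flat arcs around single corners.
At $q=1$, crossing changes and height exchanges have no effect.
So, up to a power of $\eta$, the number $\chi\Phi(C)$ is the trace of a product of matrices indexed by segments, one matrix for each arc.
They all have determinant $\pm1$.

Consider these matrices along $\partial T$.
Inside a face, the variable $x^{\one_t}\in\mathcal B_T$ takes the value $\nu^{-1}X_t=-X_t$.
At an edge of $T$, the variables of the two adjacent sides combine with the factor from Lemma \ref{lem:edge}(1).
On the segment of weight $\mu$, they give
\[
\nu^{-|\mu|}X^\mu=\prod_t(-X_t)^{\mu(t)}.
\]
So along $\partial T$ we have the Fock--Goncharov corner and edge matrices for the coordinates $-X_t$.
A returning arc gives, up to a scalar, the diagonal matrix of alternating signs, which is the matrix of a U-turn.
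The two tetrahedra at a face use the same corner matrices, so their local systems are glued by matching the three flags.
The resulting projective local system is $\mathcal L_z$.
\end{proof}

\begin{prop}\label{prop:integral}
If a web $\alpha$ is trivial in $H_1(Y;\Z/n)$, then $\Tr_\cT(\alpha)$ lies in the image of $\iota$.
\end{prop}
\begin{proof}
Place $\alpha$ in $N$, and let $x^m$ occur in $\Phi(\alpha)$.
The algebra of a slab is graded by its first homology relative to the markings, with coefficients in $\Z/n$.
By Theorem \ref{thm:LY}, a counterclockwise corner arc around $a$ contributes $-\ell_a$ to the exponent, modulo $\Z$.
Hence $m$ modulo $\Z$ is an additive function of $[\alpha]\in H_1(N;\Z/n)$.

The kernel of $H_1(N;\Z/n)\to H_1(Y;\Z/n)$ is generated by the loops around the vertex cones.
The loop around the vertex $a$ of $T$ contributes $\pm\delta\ell_a$, where $\ell_a$ is supported on $T$.
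So $m=\delta\ell+m'$, where $\ell$ is an integer combination of such functions and $m'$ is integral.
The zero-sum condition in the proof of Lemma \ref{lem:tensor} gives $m'=\delta k$ with $k$ integral.
Thus $1\otimes x^m$ is a multiple of $X^{k+\ell}\otimes1$.
By \eqref{eq:central}, $X^{k+\ell}$ is a multiple of a monomial in the shape parameters.
\end{proof}

\subsection{Nonvanishing at generic $q$}
A \emph{strict angle structure} assigns positive numbers with sum $1$ to the three pairs of opposite edges of each tetrahedron, so that the sum around each edge of $\cT$ is $2$.
We now adapt the 3d index of \cite{DGG}.
The use of angle structures for its convergence is due to \cite{Gar}, and skein insertions for $n=2$ were introduced in \cite{GY2}.

\begin{prop}\label{prop:index}
If $\cT$ has a strict angle structure, there is an $R$-linear map
\[
\mathcal I:\RQGM^n_\cT(Y)\rightarrow\Z[e^{\pi i/2n}](\!(q^{1/2n^2})\!)
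\]
with $\mathcal I(1)=1+(\text{positive powers of }q)$.
In particular, $\Tr_\cT(\emptyset)=1$ is not torsion.
\end{prop}
\begin{proof}
Put $Q(v):=v_1v_2+v_2v_3+v_3v_1$ and $(r)!:=\prod_{i=1}^r(1-q^{2i})$, with $1/(r)!=0$ for $r<0$.
For $u\in\frac1n\Z^3$, define
\[
\psi(u):=\sum_m\frac{\nu^mq^{Q(m_1,m_2,m_3)}}{(m_1)!\,(m_2)!\,(m_3)!},\qquad m_i:=m-u_i,
\]
summed over those $m$ for which all $m_i$ are integers.
This is a symmetric form of the tetrahedron index.
It satisfies $\psi(u+(r,r,r))=\nu^r\psi(u)$ and
\[
q^{u_2-u_3}\psi(u_1+1,u_2,u_3)+q^{u_2-u_1}\psi(u_1,u_2,u_3-1)-\psi(u)=0.
\]
Indeed, the $m$-th terms on the left add up to $b_m-b_{m+1}$, where
\[
b_m:=\frac{\nu^mq^{Q(m_1,m_2,m_3)-2m_2}}{(m_1-1)!\,(m_2-1)!\,(m_3)!}.
\]

Let $\widetilde\cO$ be the quantum torus with monomials $Z^u$, $u=(u_s)\in\bigoplus_s\frac1n\Z^3$, modulo $Z_s^{(r,r,r)}=\nu^r$.
There is a homomorphism $\cO\to\widetilde\cO$ with $X^k\mapsto\prod_sZ_s^{k^s}$.
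By the two identities above, $\Psi(Z^u):=\prod_s\psi(u_s)$ is a linear map on $\widetilde\cO$ that annihilates each $P_s\widetilde\cO$.

Identify $g\in\Gamma$ with the vector $(g^s)_s$.
By Lemma \ref{lem:stokes}, the skew form vanishes on $\Gamma$.
Give each octahedron the angles of its tetrahedron, and collect them in a vector $\sigma$.
The total angle at every point of $\cT$ is $2$, so $\sigma\cdot g=d(g)$ for $g\in\Gamma$.
Let $\Gamma_0\subset\Gamma$ consist of the $g$ for which every $g^s$ is a multiple of $(1,1,1)$.
For these, $X^g=\nu^{\sigma\cdot g}=\nu^{d(g)}$ in $\widetilde\cO$.
Hence the terms of
\[
\mathcal I(y):=\sum_{g\in\Gamma/\Gamma_0}\nu^{-d(g)}\,\Psi(yX^g)
\]
are well defined.
Provided that it converges, this sum annihilates both kinds of relations in Definition \ref{defn:qgm}.

To prove convergence, take $y=Z^w$ and put $u:=w+g$.
Define $v_s:=\max(u_s)(1,1,1)-u_s$, which has nonnegative entries, and put $Q(v):=\sum_sQ(v_s)$.
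The class of $g$ is determined by $v$.
The series $\psi(u_s)$ has order at least $\max(u_s)+Q(v_s)$ in $q$.
So the term of $g$ has order at least
\begin{equation}\label{eq:order}
\sigma\cdot w+\sigma\cdot v+Q(v)-\langle w,v\rangle.
\end{equation}

Suppose this stays bounded above along a sequence with $\|v\|\to\infty$.
Passing to a subsequence, we may assume that $v/\|v\|\to\bar v$.
Then $Q(\bar v)=0$, so each $\bar v_s$ has at most one nonzero entry.
For fixed $g'\in\Gamma$, the number $\langle g',v\rangle=-\langle g',w\rangle$ is constant along the sequence, so $\langle g',\bar v\rangle=0$.
It follows that $\langle v,\bar v\rangle=-\langle w,\bar v\rangle$.
If, say, $\bar v_s=(0,0,c)$ with $c>0$, then
\[
Q(v_s)\geq v_{s,3}(v_{s,1}+v_{s,2})\geq(1-o(1))\,\|v\|\,|\omega(v_s,\bar v_s)|.
\]
Summing over $s$ gives $Q(v)\geq(1-o(1))\|v\|\,|\langle w,\bar v\rangle|$.
So \eqref{eq:order} is at least $(\sigma\cdot\bar v-o(1))\|v\|$.
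This tends to infinity because $\sigma\cdot\bar v>0$, a contradiction.

Finally, take $w=0$.
The term $g=0$ is $1+O(q)$, and every other term has positive order by \eqref{eq:order}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Explicit examples: elements of the kernel}\label{sec:examples}

In this section $n=2$.
Let $Y_\varphi$ be the once-punctured torus bundle with monodromy $\varphi\in\SL_2(\Z)$, where $|\tr\varphi|>2$.
Let $\cT$ be its canonical layered triangulation, which is geometric \cite{Gue}.

\begin{thm}\label{thm:kernel}
If $\tr\varphi-2$ does not divide $16$, then neither $\Tr_\cT$ nor the quantum trace of \cite{PP1} is injective on $\Sk_2(Y_\varphi)$.
For the figure-8 sister, which has $\tr\varphi=-3$, both kernels contain a non-torsion element.
\end{thm}
\begin{proof}
The map $-I$ on the fibers defines an orientation-preserving involution $\tau$ of $Y_\varphi$.
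Each tetrahedron of $\cT$ is layered on a parallelogram in the fiber, and $\tau$ rotates this parallelogram through $\pi$.
So $\tau$ maps each tetrahedron to itself by a double transposition of its vertices.
It therefore fixes all the shape parameters $Z,Z',Z''$.

Let $L$ consist of two parallel copies of a framed knot $C$.
By Proposition \ref{prop:integral}, $\Tr_\cT(L)$ is a Laurent polynomial in the shape parameters.
The same holds for the map of \cite{PP1}.
There, the exponent of a square root parameter is the sum of the states on its edge cone, which $L$ meets an even number of times, and the squares of the parameters on opposite edges agree \cite[\S\S5.2--5.3]{PP1}.
Both maps are natural under $\tau$.
Hence both annihilate $L-\tau L$.

We now choose $C$ so that this element is nonzero.
We have
\[
H_1(Y_\varphi)=\Z\gamma\oplus\operatorname{coker}(\varphi-I),
\]
where $\gamma$ is a peripheral section of the bundle.
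The involution fixes $\gamma$ and acts by $-1$ on the second summand.
That summand has two generators and order $|\tr\varphi-2|$, so by hypothesis it is not annihilated by $4$.
Choose an element $b$ of it, and a character $\chi$ of $H_1(Y_\varphi)$, such that $\beta:=\chi(b)$ and $\lambda:=\chi(\gamma)$ satisfy $\beta^4\neq1$ and $\lambda^4\neq1$.
Let $C$ represent $\gamma+b$.

Setting $A=-1$ and evaluating at the representation $\chi\oplus\chi^{-1}$ is a linear map on the Kauffman bracket skein module over $\Z[A^{\pm1}]$ \cite{PS}.
It sends $L-\tau L$ to
\[
(\lambda\beta+\lambda^{-1}\beta^{-1})^2-(\lambda\beta^{-1}+\lambda^{-1}\beta)^2=(\lambda^2-\lambda^{-2})(\beta^2-\beta^{-2})\neq0.
\]
Since $R$ is a free $\Z[A^{\pm1}]$-module, $L-\tau L$ is also nonzero over $R$.

The figure-8 sister is obtained by $5$-surgery on one component of the Whitehead link.
The $3$-surgery on the other component gives a closed Seifert manifold $Y'$ with exceptional fibers of orders $2,3,3$ and finite fundamental group; see \cite{MP}.
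Here $H_1(Y')=(\Z/3)\gamma\oplus\Z/5$.
Taking $\lambda=e^{2\pi i/3}$ and $\beta=e^{2\pi i/5}$, we see that $L-\tau L$ is nonzero in the skein module of $Y'$ at $A=-1$.

We use two results of Detcherry, Kalfagianni and Sikora.
First, a closed irreducible non-Haken Seifert manifold has a finitely generated skein module over $\Z[A^{\pm1}]$ \cite{DKS2}.
Second, if the skein module of a closed 3-manifold is finitely generated, and its $\SL_2$ character scheme is finite and reduced, then its rank is the number of characters \cite{DKS1}.
Both results apply to $Y'$, since the character scheme of a finite group is finite and reduced.
The number of characters is also the dimension of the skein module at $A=-1$ \cite{PS}.
So the skein module of $Y'$ over $\Q[A^{\pm1}]$ has no $(A+1)$-torsion, and all its torsion elements vanish at $A=-1$.
Hence $L-\tau L$ is not torsion for $Y'$, and therefore not for $Y_\varphi$.
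This persists over $R$, which is a domain and is finite and free over $\Z[A^{\pm1}]$.
\end{proof}

\begin{rmk}
The map of \cite{PP1} is the reduced splitting map $\overline\sigma$ into face suspensions, followed by an injective map \cite[\S5.2]{PP1}.
So Theorem \ref{thm:kernel} also disproves the conjectured injectivity of $\overline\sigma$.
\end{rmk}

\section{Future directions}\label{sec:future}

We close with some questions that this paper does not settle.
\begin{enumerate}
\item We treat only the groups $\SL_n$.
The decomposition into slabs and cylinders makes sense for any reductive group.
The missing ingredients are the analogs of Theorems \ref{thm:LY} and \ref{thm:vertex}.
\item What is the kernel of $\Tr_\cT$?
Our examples use $n=2$ and torsion in $H_1(Y)$.
They do not decide injectivity for geometric triangulations when $n>2$, or for knot complements in $S^3$.
\item For $n=2$, compatibility with Pachner moves is established in \cite{GY2,PP2}.
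An extension to all $n$ would be a first step toward showing that the $q$-series $\mathcal I\circ\Tr_\cT$ is a topological invariant of webs in cusped hyperbolic manifolds.
\end{enumerate}

\end{document}
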